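\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\mb}{\mathfrak{mb}}
\newcommand{\vect}{\mathfrak{vect}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\un}{\protect\underline N}
\newcommand{\um}{\protect\underline M}
\newcommand{\tn}{\widetilde{\un}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
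\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}

\title{The Exceptional Deform of $\svect(5;\un)$ in Characteristic 2:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina discovered that in
characteristic~2 the desuperization $\mb_3(11;\tn)$ of the exceptional Lie
superalgebra $\mb(3|8)$ is a true deform of the Lie algebra $\svect(5;\un)$ of
divergence-free vector fields. We give a short self-contained proof, valid for
every shearing vector, finite or not. The deforming cocycle is a cup product,
and this gives the Jacobi identity. The Poincar\'e lemma identifies the deform
with the Cartan prolong. A triangular $6\times6$ matrix shows that the derived
algebra of the deform has no proper subalgebra of codimension $\le5$.

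\smallskip
\noindent\emph{Key words:} modular vectorial Lie algebra; Cartan prolongation; deformation

\noindent\emph{2020 Mathematics Subject Classification:} 17B50; 17B66; 17B56
\end{abstract}

\section{Notation and background}\label{Sback}

This section fixes the definitions, which are those of \cite{BGLLS}. The theorem
and its history are in Section~\ref{Sintro}.

\subsection{Main points}
\begin{enumerate}\itemsep=0pt
\item[\textbf{1.}] We reprove \cite[Theorem~4.1]{BGLLS}. The proof uses no Lie
superalgebra, no classification of gradings, and no computer.
\item[\textbf{2.}] We start from the deform and recognize it as a prolong, so the
differential equations that define the prolong never have to be solved.
\item[\textbf{3.}] A single argument shows that the deform is true for all
shearing vectors. In particular, it covers the finite-dimensional algebras.
\end{enumerate}

\subsection{Generalities}
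The ground field $\K$ is any field of characteristic~2.

\subsubsection{Divided powers and vector fields}
A \emph{shearing vector} is a tuple $\un=(N_1,\dots,N_n)$ with
$N_i\in\{1,2,\dots,\infty\}$; set $\un_\infty:=(\infty,\dots,\infty)$. The
algebra $\cO(n;\un)$ has a basis of monomials $u^{(r)}$, where
$0\le r_i<2^{N_i}$. The product and the partial derivatives are
\[
u^{(r)}u^{(s)}=\prod_i\binom{r_i+s_i}{r_i}\,u^{(r+s)},\qquad
\del_iu^{(r)}=u^{(r-\eps_i)},
\]
where $\eps_1,\dots,\eps_n$ is the standard basis of $\Z^n$, and a monomial with
a negative exponent is~0. The Lie algebra $\vect(n;\un)$ consists of the fields
$D=\sum f_i\del_i$ with $f_i\in\cO(n;\un)$. Its subalgebra $\svect(n;\un)$ is
defined by $\Div D:=\sum\del_if_i=0$. We write $D(0)$ for the constant term of
$D$. Clearly,
\begin{equation}\label{shear}
\vect(n;\un)=\big\{D\in\vect(n;\un_\infty)\ \big|\
(\ad\del_i)^{2^{N_i}}D=0\text{ whenever }N_i<\infty\big\}.
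\end{equation}

\subsubsection{Weights}
The \emph{weight} of $u^{(r)}\del_i$ is $r-\eps_i$. The weights define
$\Z^n$-gradings of $\vect(n;\un)$ and $\svect(n;\un)$. We order $\Z^n$
lexicographically. All coordinates of a weight are $\ge-1$, so every nonempty
set of weights has a least element.

\subsubsection{Convention on indices}
When dealing with $u_1,\dots,u_5$, we let $i,j,k\in\{1,\dots,5\}$,
$a,b,e\in\{1,2,3\}$, and $\alpha\in\{4,5\}$.

\subsection{The Lie algebra $\mb_3(11;\tn)$}\label{SSmb}
Take eleven indeterminates $u_i$, $\eta_a$, $\zeta_a$ of degrees
\begin{equation}\label{degrees}
\deg(u_1,\dots,u_5)=(2,2,2,3,3),\qquad \deg\eta_a=\deg\zeta_a=1.
\end{equation}
Let $\fg_-=\fg_{-3}\oplus\fg_{-2}\oplus\fg_{-1}$ be the span of the fields
\begin{equation}\label{X}
\del_i:=\del_{u_i},\qquad X_{\eta_a}=\del_{\eta_a}+u_a\del_4,\qquad
X_{\zeta_a}=\del_{\zeta_a}+\eta_b\del_e+\eta_e\del_b+\eta_b\eta_e\del_4+u_a\del_5,
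\end{equation}
where $\{a,b,e\}=\{1,2,3\}$. These are the $X$-vectors of
\cite[Section~13]{BGLLS} reduced modulo~2; there $u_4$, $u_5$ are called
$\chi_1$, $\chi_2$. Their nonzero brackets are
\begin{equation}\label{Xrel}
[\del_a,X_{\eta_a}]=\del_4,\qquad[\del_a,X_{\zeta_a}]=\del_5,\qquad
[X_{\eta_a},X_{\zeta_b}]=\del_e.
\end{equation}
For a shearing vector $\tn$ with eleven coordinates,
$\mb_3(11;\tn)=\bigoplus_{m\ge-3}\fg_m$ is the \emph{complete Cartan prolong} of
$\fg_-$:
\begin{equation}\label{prolong}
\fg_m:=\big\{D\in\vect(11;\tn)_m\ \big|\ [\fg_l,D]\subset\fg_{l+m}
\text{ for all }l<0\big\}\quad\text{for }m\ge0.
\end{equation}
If the coordinates of $\tn$ at $u_4$, $u_5$, $\eta$, $\zeta$ are equal to~1, then
these eight indeterminates may be declared odd. In this case we get the
characteristic-2 version of $\mb(3|8)$ with the superstructure forgotten.

\subsection{True deforms and W-regradings}\label{SStrue}
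Let $[-,-]+tc(-,-)$ be a family of Lie brackets on the space of a Lie
algebra~$\fh$. A member of the family is a \emph{true deform} of $\fh$ if the
cocycle $c$ is not a coboundary and this member is not isomorphic to $\fh$. The
first condition does not imply the second, see \cite[Section~3.1.2]{BGLLS}.

A \emph{W-regrading} of a graded Lie algebra is the same abstract Lie algebra
endowed with any of its Weisfeiler gradings, see \cite{KLS}. All we need is that
isomorphic Lie algebras have the same W-regradings.

\section{Introduction: earlier work, the main result and the strategy}\label{Sintro}

\subsection{Overview}
Tyurin \cite{Tyu} and Wilson \cite{W} studied the deforms of $\svect(n;\un)$
obtained by changing the volume form. All of them are subalgebras of
$\vect(n;\un)$. Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina found
that for $n=5$ in characteristic~2 there is one more deform, namely
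$\mb_3(11;\tn)$, see \cite[Theorem~4.1]{BGLLS}. The same algebra appears in
their computer-aided study of prolongs \cite{BGLLS1}.

The only earlier proof known to us is in \cite[Sections~13 and~14]{BGLLS}. There
the algorithm of \cite{Shch} gives differential equations for the prolong in
eleven indeterminates. These are solved in terms of five functions, and the
bracket of two solutions is computed; for this computation over $\mathbb C$, see
also \cite{LS}. The result is then embedded into the desuperization of
$\mathfrak{kle}(5|10)$. Finally, the deform is distinguished from $\svect(5)$,
for $\un=\un_\infty$, by the assertion that its W-gradings are those known
over~$\mathbb C$.

\subsection{The main result}
For $D=\sum f_i\del_i$ and $E=\sum g_i\del_i$ in $\svect(5;\un)$, and $t\in\K$, set
\begin{equation}\label{c}
[D,E]_t:=[D,E]+t\,c(D,E),\qquad
c(D,E):=\sum_{(a,b,e)\in S_3}\big(\del_a(f_4)\del_b(g_5)+\del_a(g_4)\del_b(f_5)\big)\del_e.
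\end{equation}
Let $\fs(\un)$ be the space $\svect(5;\un)$ with the bracket $[-,-]_1$, graded
by the degrees \eqref{degrees} of the~$u_i$.

\begin{Theorem}[the exceptional deform; cf.\ {\cite[Theorem~4.1]{BGLLS}}]\label{main}
Let $\tn$ be any shearing vector with eleven coordinates, and let $\un$ consist
of its coordinates at $u_1,\dots,u_5$.
\begin{enumerate}\itemsep=0pt
\item[$1)$] Every $[-,-]_t$ is a Lie bracket on the space $\svect(5;\un)$, and
$c$ is not a coboundary. For $t\neq0$, the resulting Lie algebra is isomorphic
to $\fs(\un)$.
\item[$2)$] The graded Lie algebras $\mb_3(11;\tn)$ and $\fs(\un)$ are isomorphic.
\item[$3)$] The derived algebra of $\fs(\un)$ is simple, has no proper
subalgebra of codimension $\le5$, and cannot be embedded into $\vect(5;\um)$ for
any $\um$.
\end{enumerate}
Consequently, $\fs(\un)$ is a true deform of $\svect(5;\un)$, it is not
isomorphic to any deform obtained by changing the volume form, and the
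W-regradings of $\mb_3(11;\tn)$ are exactly those of $\fs(\un)$.
\end{Theorem}

\begin{proof}
For items 1), 2) and 3), see Sections~\ref{Sjacobi}, \ref{Sprolong} and
\ref{Strue}, respectively. By item~3), $\fs(\un)$ is not isomorphic to any
subalgebra of any $\vect(5;\um)$. Together with items 1) and 2), this gives the
last sentence.
\end{proof}

\subsection{The strategy and its sources}
We take formula \eqref{c} as the definition and use two of its features: $c$
vanishes as soon as one argument is constant, and $c(u_1\del_4,u_2\del_5)=\del_3$.
By the first, the prolongation reduces to integration in five indeterminates. By
the second, a subalgebra that spans the deform modulo constant fields contains
the constant fields. A rank estimate shows that subalgebras of codimension
$\le5$ in the derived algebra do span it modulo constant fields. This estimate
(Proposition~\ref{codim}) replaces the list of W-gradings.

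Formula \eqref{c}, the grading, the 2-forms $Z_\alpha$ of
Section~\ref{Sjacobi}, and the idea of looking at codimension~5 all come from
\cite[Section~14]{BGLLS}. The cup product is implicit in the embedding into
$\mathfrak{kle}$ constructed there. Lemmas~\ref{unique} and~\ref{poincare} are
standard, and we prove them for completeness. The first goes back to Tanaka
\cite{T}, and recognizing prolongs by 1-cocycles is the method of Yamaguchi
\cite{Y}. The second is a form of the coinduction argument of Blattner \cite{B}.
Distinguished maximal subalgebras are classical invariants of vectorial Lie
algebras, see \cite{Kr} and, in characteristic~2, \cite{KKC}. The form
$\varphi([-,-])$ and its isotropic subalgebras are borrowed from Kirillov's
orbit method.

\section{The brackets $[-,-]_t$ form a nontrivial deformation of $\svect(5;\un)$}\label{Sjacobi}

Here we prove item 1) of Theorem~\ref{main}.

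\subsection{The Jacobi identity}
Let $\vol=du_1\wedge\dots\wedge du_5$. The map $D\mapsto\iota_D\vol$ identifies
the adjoint module of $\svect(5;\un)$ with the module of closed 4-forms. In
terms of the closed 2-forms $Z_\alpha(D):=du_\alpha\wedge df_\alpha$,
formula \eqref{c} reads
\begin{equation}\label{cup}
\iota_{c(D,E)}\vol=Z_4(D)\wedge Z_5(E)-Z_4(E)\wedge Z_5(D).
\end{equation}
So $c$ is alternating and takes values in $\svect(5;\un)$. Applying the Lie
derivative, we get
\[
L_DZ_\alpha(E)-L_EZ_\alpha(D)=Z_\alpha([D,E])+2\,df_\alpha\wedge dg_\alpha=Z_\alpha([D,E]).
\]
Thus $Z_4$ and $Z_5$ are 1-cocycles. By \eqref{cup}, $c$ is their cup product,
hence a 2-cocycle. This is the part of the Jacobi identity linear in $t$. The
quadratic part vanishes term by term. Indeed, $c$ depends only on the
coefficients of $\del_4$ and $\del_5$ in its arguments, while its values
involve only $\del_1,\del_2,\del_3$; so $c(c(-,-),-)=0$.

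\subsection{The weight of $c$ and its nontriviality}
Set $\fa:=\Span(\del_1,\dots,\del_5)$ and $\kappa:=(1,1,1,-1,-1)$.
Formula~\eqref{c} shows that $c(\fa,-)=0$, and that
\begin{equation}\label{weight}
\text{if $D$, $E$ have weights $\lambda$, $\mu$, then $c(D,E)$ has weight }
\lambda+\mu-\kappa<\lambda+\mu.
\end{equation}
Since $2+2+2-3-3=0$, the bracket $[-,-]_1$ respects the degrees \eqref{degrees}.
For $t\ne0$, multiplying the fields of weight $\lambda$ by $t^{\lambda_4}$ turns
$[-,-]_1$ into $[-,-]_t$.

The fields $x=u_1\del_4$ and $y=u_2\del_5$ satisfy $[x,y]=0$ and
$c(x,y)=\del_3$. If $c$ were the coboundary of a linear map $\beta$, we would
have $\del_3=[x,\beta(y)]+[y,\beta(x)]$. This is impossible, since the
coefficient of $\del_3$ on the right vanishes at the origin. \qed

\section{The deform $\fs(\un)$ is the Cartan prolong $\mb_3(11;\tn)$}\label{Sprolong}

Here we prove item 2) of Theorem~\ref{main}.

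\subsection{Two standard lemmas}
Let $\fh$ be a $\Z$-graded Lie algebra with negative part $\fh_-$. A
\emph{cocycle of degree $m$} is a linear map $\psi\colon\fh_-\to\fh$ that raises
degrees by $m$ and satisfies
\[
\psi([X,Y])=[X,\psi(Y)]-[Y,\psi(X)].
\]
Call $\fh$ \emph{complete} if, for each $m\ge0$, every cocycle of degree $m$ is
equal to $[-,D]$ for a unique $D\in\fh_m$.

\begin{Lemma}[uniqueness of the prolong]\label{unique}
If $\fh$ and $\fh'$ are complete, then every isomorphism of graded Lie algebras
$\rho\colon\fh_-\to\fh'_-$ extends to an isomorphism of graded Lie algebras
$\fh\to\fh'$.
\end{Lemma}

\begin{proof}
Cocycles of degree $m$ take values in degrees $<m$. Hence $\rho$ extends, degree
by degree, to a linear bijection such that $\rho[X,D]=[\rho X,\rho D]$ for
$X\in\fh_-$ and $D\in\fh$. Let $D$, $E$ be homogeneous of degrees $\ge0$. By the
Jacobi identity and induction on $\deg D+\deg E$, the element
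$\rho[D,E]-[\rho D,\rho E]$ commutes with $\fh'_-$. So it is~0.
\end{proof}

\begin{Lemma}[the Poincar\'e lemma]\label{poincare}
Let $\fv=\vect(n;\un_\infty)$ be graded by assigning positive degrees to the
indeterminates. Let $\ff\subset\fv$ be a graded subalgebra such that
$X\mapsto X(0)$ is a bijection of $\ff$ onto the space $V$ of constant fields.
Then every cocycle $\psi\colon\ff\to\fv$ of degree $m\ge0$ is equal to $[-,D]$
for a unique $D\in\fv_m$.
\end{Lemma}

\begin{proof}
The enveloping algebra $U$ of $\ff$ acts on $\fv$. For each $l\in\Z$, define
\[
\Phi\colon\fv_l\to\Hom(U,V)_l,\qquad\Phi_D(P):=(P\cdot D)(0).
\]
If $D\neq0$ vanishes at the origin to order exactly $s>0$, then
$[X,D]\equiv[X(0),D]$ modulo terms of order $\ge s$. So $[X,D]$ has order
exactly $s-1$ for some $X\in\ff$. Iterating, we see that $\Phi$ is injective. By
the Poincar\'e--Birkhoff--Witt theorem, the two spaces have the same finite
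dimension, so $\Phi$ is bijective.

Adjoin to $\fv$ a vector $w$ of degree $m$, and set $X\cdot w:=\psi(X)$ and
$w(0):=0$. The cocycle condition says that $\fv\oplus\K w$ is an $\ff$-module.
Let $D\in\fv_m$; then $\Phi_D(1)=0$ because $m\ge0$. Since
$\Phi_{[X,D]}(P)=\Phi_D(PX)$, the equation $\psi=[-,D]$ is equivalent to
$\Phi_D(P)=(P\cdot w)(0)$ for all $P\in U$. The latter has exactly one solution.
\end{proof}

\subsection{The case $\un=\un_\infty$}
Let $\fs:=\fs(\un_\infty)$ and $\fg:=\mb_3(11;\un_\infty)$. The negative part of
$\fs$ is
\[
\fs_{-3}=\Span(\del_\alpha),\qquad\fs_{-2}=\Span(\del_a),\qquad
\fs_{-1}=\Span(u_a\del_\alpha),
\]
with nonzero brackets
\begin{equation}\label{srel}
[\del_a,u_a\del_\alpha]_1=\del_\alpha,\qquad
[u_a\del_4,u_b\del_5]_1=\del_e\quad\text{for }\{a,b,e\}=\{1,2,3\}.
\end{equation}
Comparing with \eqref{Xrel}, we get an isomorphism
\[
\rho\colon\fs_-\to\fg_-,\qquad\del_i\mapsto\del_i,\quad
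u_a\del_4\mapsto X_{\eta_a},\quad u_a\del_5\mapsto X_{\zeta_a}.
\]
By Lemma~\ref{poincare} for $\ff=\fg_-$ and by definition \eqref{prolong},
$\fg$ is complete. So Lemma~\ref{unique} and the next proposition extend $\rho$
to an isomorphism $\fs\to\fg$.

\begin{Proposition}[the deform is a prolong]\label{complete}
The graded Lie algebra $\fs$ is complete.
\end{Proposition}

\begin{proof}
Since $c(\fa,-)=0$, the $\del_i$ act on $\fs$ by differentiating the
coefficients. A field commuting with $\fa$ is therefore constant, which gives
uniqueness.

Let $\psi\colon\fs_-\to\fs$ be a cocycle of degree $m\ge0$. By
Lemma~\ref{poincare} for $\ff=\fa$, there is $D\in\vect(5;\un_\infty)_m$ such
that $\psi(\del_i)=[\del_i,D]$ for all $i$. As
$\del_i\Div D=\Div\psi(\del_i)=0$, the function $\gamma:=\Div D$ is a constant,
and $\gamma=0$ if $m>0$. So $D+\gamma u_4\del_4\in\fs_m$. Subtracting from
$\psi$ the cocycle of this element, we may assume that
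\[
\psi(\del_4)=\gamma\del_4,\qquad\psi(\del_i)=0\quad\text{for }i\ne4.
\]
The cocycle condition for the pair $\del_i$, $u_a\del_\alpha$ now reads
$[\del_i,\psi(u_a\del_\alpha)]=\delta_{ia}\psi(\del_\alpha)$. Nonzero constant
fields have degree $\le-2<m-1$, and hence
$\psi(u_a\del_\alpha)=u_a\psi(\del_\alpha)$. Finally,
\[
0=\psi(\del_3)=\psi([u_1\del_4,u_2\del_5]_1)=[\gamma u_1\del_4,u_2\del_5]_1=\gamma\del_3.
\]
Thus $\gamma=0$ and $\psi=0$.
\end{proof}

\subsection{Arbitrary shearing vectors}
The fields \eqref{X} lie in every $\vect(11;\tn)$. So induction on the degree in
\eqref{prolong} gives $\mb_3(11;\tn)=\fg\cap\vect(11;\tn)$. Let us transfer
conditions \eqref{shear} from $\fg$ to $\fs$. Since $\rho(\del_i)=\del_i$, the
conditions for $u_1,\dots,u_5$ single out exactly $\fs(\un)$. It remains to see
that the other six conditions are void, that is, $(\ad\del_x)^2\fg=0$ for
$x=\eta_a,\zeta_a$.

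The summands of $X_x$ in \eqref{X} commute with each other, and all of them
except $\del_x$ have square~0. Hence $X_x^2=\del_x^2$ as operators on functions,
and so $(\ad X_x)^2=(\ad\del_x)^2$. Thus we must show that the operator
$[u_a\del_\alpha,-]_1$ on $\fs$ has square~0. By symmetry, it suffices to take
$u_1\del_4$. On the column $(g_1,\dots,g_5)$ of coefficients of a field, this
operator acts by the matrix
\[
u_1\del_4\cdot 1_5+Q,\qquad Q=E_{41}+\del_2E_{35}+\del_3E_{25},
\]
where the $E_{ij}$ are the matrix units. The two summands commute, and
$(u_1\del_4)^2=0$ and $Q^2=0$. \qed

\section{The deform $\fs(\un)$ is a true one}\label{Strue}

Here we prove item 3) of Theorem~\ref{main}. Let $\un$ be arbitrary, and let
$\fl$ be the span of the fields
\[
D_{ij}(f):=\del_j(f)\del_i+\del_i(f)\del_j,\qquad\text{where $i\ne j$ and }f\in\cO(5;\un).
\]
Equivalently, $\fl$ consists of the fields $D$ for which $\iota_D\vol$ is exact.
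For divergence-free $D$ and $E$, both $\iota_{[D,E]}\vol=d\iota_D\iota_E\vol$
and the form \eqref{cup} are exact. So $\fl$ contains the values of $c$ and the
derived algebra of $\fs(\un)$. It also contains $\del_i=D_{ij}(u_j)$ and
$u_k\del_i=D_{ij}(u_ju_k)$ for distinct $i,j,k$; in particular,
$\fs_-\subset\fl$. We regard $\fl$ as a Lie algebra with the bracket $[-,-]_1$.

\subsection{Three undeformed brackets}
Let $i,j,k$ be distinct, $f=u^{(r)}$, and $z=D_{ij}(f)$. Since
$u_k\del_kf=r_kf$, we have
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
x&y&[x,y]\\ \hline\hline
\del_k&D_{ij}(u_kf)&(r_k+1)z\\ \hline
u_k\del_i&D_{kj}(f)&\del_j(f)\del_i+r_k\del_i(f)\del_j+\del_i\del_j(u_kf)\del_k\\ \hline
u_k\del_j&D_{ki}(f)&r_k\del_j(f)\del_i+\del_i(f)\del_j+\del_i\del_j(u_kf)\del_k\\ \hline
\end{array}
\end{equation}
In each row, $x,y\in\fl$ and their weights add up to the weight of $z$. Since
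$u_kf=0$ for $r_k$ odd, the table shows the following:
\begin{equation}\label{dichotomy}
\begin{minipage}[c]{12.5cm}
\emph{If $r_k$ is odd, the second and the third brackets are both equal to $z$.
If $r_k$ is even, the first bracket is equal to $z$, and so is the sum of the
other two.}
\end{minipage}
\end{equation}

\subsection{No subalgebras of codimension at most 5}

\begin{Proposition}[subalgebras of small codimension]\label{codim}
If $\fh\subset\fl$ is a subalgebra of codimension $\le5$, then $\fh=\fl$.
\end{Proposition}

\begin{proof}
\underline{Step 1: $\fh+\fa=\fl$.} Otherwise, some nonzero linear form $\varphi$
on $\fl$ vanishes on $\fh+\fa$. Then $\fh$ is isotropic for the alternating form
$B(x,y):=\varphi([x,y]_1)$.

Let $\lambda$ be the least weight on which $\varphi$ does not vanish. Choose
$z=D_{ij}(u^{(r)})$ of weight $\lambda$ with $\varphi(z)\ne0$. By
\eqref{dichotomy}, for each of the three indices $k\notin\{i,j\}$, at least two
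rows of table \eqref{table} satisfy $\varphi([x,y])\ne0$. This gives six pairs
$(x_p,y_p)$ with $\varphi([x_p,y_p])\neq0$. The weights $\mu_p$ of the $x_p$ are
distinct; number the pairs so that $\mu_1<\dots<\mu_6$.

The weight of $[x_p,y_q]$ is $\lambda+\mu_p-\mu_q$, and by \eqref{weight} the
weight of $c(x_p,y_q)$ is smaller still. By the minimality of $\lambda$,
\[
B(x_p,y_q)=0\quad\text{for }p<q,\qquad B(x_p,y_p)=\varphi([x_p,y_p])\ne0.
\]
So the matrix $T=(B(x_p,y_q))$ is triangular and invertible.

Further, each $x_p$ is one of the fields $\del_k$, $u_k\del_i$, $u_k\del_j$ with
$k\notin\{i,j\}$. Hence both $[x_p,x_q]$ and $c(x_p,x_q)$ are constant fields,
and $B(x_p,x_q)=0$. The Gram matrix of $x_1,\dots,x_6,y_1,\dots,y_6$ is therefore
\[
\begin{pmatrix}0&T\\T^{\rm t}&*\end{pmatrix},
\]
which is invertible. So these vectors span a 12-dimensional space on which $B$
is non-degenerate. The intersection of this space with $\fh$ is isotropic and
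has dimension $\ge7$, a contradiction.

\underline{Step 2: $\fa\subset\fh$.} By Step~1, $\fs_-=(\fh\cap\fs_-)+\fa$. By
\eqref{srel}, $\fa=[\fs_-,\fs_-]_1$. A subalgebra that spans a nilpotent Lie
algebra modulo its derived algebra is the whole algebra. Hence
$\fa\subset\fs_-\subset\fh$, and $\fh=\fh+\fa=\fl$.
\end{proof}

\subsection{Simplicity}
Let $I\ne0$ be an ideal of $\fl$. Differentiating a nonzero element of $I$, we
get a nonzero constant field in $I$. Bracketing with the $u_k\del_i$, we get
$\fa\subset I$. If some $r_k$ is even, where now $k$ may be any index, then
\[
D_{ij}\big(u^{(r)}\big)=\big[\del_k,D_{ij}\big(u^{(r+\eps_k)}\big)\big]_1\in I.
\]
In particular, $u_k\del_i\in I$ for all $k\ne i$. If all the $r_k$ are odd, the
second row of \eqref{table} gives $D_{ij}(u^{(r)})=[x,y]_1+c(x,y)$, where
$x\in I$ and $c(x,y)$ is an element of $\fl$ of smaller weight. By induction on
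the weight, $I=\fl$. Thus $\fl$ is simple, and so it coincides with the derived
algebra of $\fs(\un)$.

\subsection{No embedding into $\vect(5;\um)$}
Suppose that $\fl$ is isomorphic to a subalgebra $\fl'\subset\vect(5;\um)$. The
fields of $\fl'$ that vanish at the origin form a subalgebra of codimension
$\le5$. By Proposition~\ref{codim}, all fields of $\fl'$ vanish there. Their
linear parts then define an action of $\fl'$ on $\K^5$. The annihilator of any
vector is a subalgebra of codimension $\le5$, so the linear parts vanish too.
Thus the least order $s$ of vanishing of a nonzero field of $\fl'$ is $\ge2$.
All brackets vanish to order $\ge2s-1>s$, so $[\fl',\fl']\ne\fl'$. This
contradicts simplicity, and Theorem~\ref{main} is proved. \qed

\section{Miscellaneous remarks}

\subsection{The three W-gradings}
By \eqref{weight}, any degrees $d_i=\deg u_i$ with $d_1+d_2+d_3=d_4+d_5$ define a
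grading of $\fs(\un)$. The three W-graded algebras of
\cite[Sections~14--16]{BGLLS} correspond to the following degrees:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
\text{name in \cite{BGLLS}}&(d_1,\dots,d_5)&\text{depth}&\text{dimension of the negative part}\\ \hline\hline
\mb_3(11)&(2,2,2,3,3)&3&11\\ \hline
\mb_2(11)&(1,1,2,2,2)&2&11\\ \hline
\mb(9)&(1,1,1,1,2)&2&9\\ \hline
\end{array}
\]
The last row and Proposition~\ref{codim} show that the least codimension of a
proper subalgebra of $\fl$ lies between 6 and~9.

\begin{Problem}
Is this least codimension equal to $9$ for every $\un$?
\end{Problem}

\subsection{Filtered deforms}
Every filtered deform of $\svect(5;\um)$, or of its derived algebra, relative to
the standard grading has a subalgebra of codimension~5 that contains no nonzero
ideal. By Proposition~\ref{codim}, every subalgebra of codimension $\le5$ in
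$\fs(\un)$ contains the ideal $\fl$. So neither $\fs(\un)$ nor $\fl$ is
isomorphic to such a deform, whether or not the deform comes from a volume form.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{B}
Blattner R.J., Induced and produced representations of Lie algebras,
\textit{Trans. Amer. Math. Soc.} \textbf{144} (1969), 457--474.

\bibitem{BGLLS1}
Bouarroudj S., Grozman P., Lebedev A., Leites D., Shchepochkina I., New simple
Lie algebras in characteristic~2, \textit{Int. Math. Res. Not.} \textbf{2016}
(2016), 5695--5726, arXiv:1307.1551.

\bibitem{BGLLS}
Bouarroudj S., Grozman P., Lebedev A., Leites D., Shchepochkina I., Simple
vectorial Lie algebras in characteristic~2 and their superizations,
\textit{SIGMA} \textbf{16} (2020), 089, arXiv:1510.07255.

\bibitem{KKC}
Kondrateva A.V., Kuznetsov M.I., Chebochko N.G., Non-alternating Hamiltonian Lie
algebras in characteristic~2.~I, arXiv:1812.11213.

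\bibitem{Kr}
Kreknin V.A., The existence of maximal invariant subalgebras in simple
Cartan-type Lie algebras, \textit{Math. Notes} \textbf{9} (1971), 124--130.

\bibitem{KLS}
Krutov A., Leites D., Shchepochkina I., Non-integrable distributions with simple
infinite-dimensional Lie (super)algebras of symmetries, arXiv:2309.16370.

\bibitem{LS}
Leites D., Shchepochkina I., The classification of simple complex Lie
superalgebras of polynomial vector fields and their deformations,
arXiv:2406.16760.

\bibitem{Shch}
Shchepochkina I., How to realize a Lie algebra by vector fields,
\textit{Theoret. and Math. Phys.} \textbf{147} (2006), 821--838,
arXiv:math.RT/0509472.

\bibitem{T}
Tanaka N., On differential systems, graded Lie algebras and pseudo-groups,
\textit{J.~Math. Kyoto Univ.} \textbf{10} (1970), 1--82.

\bibitem{Tyu}
Tyurin S.A., The classification of deformations of a special Lie algebra of
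Cartan type, \textit{Math. Notes} \textbf{24} (1978), 948--954.

\bibitem{W}
Wilson R.L., Simple Lie algebras of type~$S$, \textit{J.~Algebra} \textbf{62}
(1980), 292--298.

\bibitem{Y}
Yamaguchi K., Differential systems associated with simple graded Lie algebras,
in Progress in Differential Geometry, \textit{Adv. Stud. Pure Math.}, Vol.~22,
Math. Soc. Japan, Tokyo, 1993, 413--494.

\end{thebibliography}
\end{document}
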